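\documentclass[twocolumn,floatfix]{revtex4-1}
\usepackage{amssymb,amsmath,bm}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Detection of Generic Many-Atom Entanglement in Optical Lattices with One Global Pulse per Shot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atoms in an optical lattice are easy to rotate together and hard to rotate one by one. We prove that collective rotations suffice to certify almost every pure state of $N$ atomic spins. A shot consists of one global microwave pulse, with fixed area and one of $m$ phases, followed by a site-resolved image. For large $N$, the mean $\langle W\rangle$ of a bounded score confines the fidelity to $(3\langle W\rangle-1)/2\le F\le\langle W\rangle$, up to $O(m^{-1/2})$, for arbitrary preparation noise. Neither the number of settings nor the number of shots grows with $N$. No product measurement achieves a better tolerance with a bounded number of shots, even with individual addressing. The bound also covers states generated by polynomially many global superexchange steps, and it detects their genuine $N$-partite entanglement whenever $F$ exceeds $2/3$ by a fixed margin. The results are analytical and asymptotic in $N$.
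\end{abstract}

\maketitle

An optical lattice holds thousands of atomic qubits and acts on all of them in parallel. This makes it a natural source of large entangled states, but it also restricts how they can be checked. A microwave (MW) pulse turns every spin by the same angle, whereas most tests of a many-body state require different measurement axes on different atoms.

For two atoms the restriction is harmless. Dai \emph{et al.}~\cite{dai} entangled pairs by superexchange in a spin-dependent superlattice, and deduced a fidelity of at least $0.79\pm0.06$ from correlations along two axes common to both spins. Later experiments reached a gate fidelity of $0.993$~\cite{yang} and imaged entangled chains of ten atoms~\cite{zhang}. For such chains, the correlation witnesses of Ref.~\cite{zhou} either bound the fidelity using site-dependent axes, or use common axes to exclude separability across each fixed cut. Mao \emph{et al.}~\cite{mao} studied \emph{uniform measurements}, in which all spins share one axis. They certified product states, Calderbank--Shor--Steane states and a family of graph states, and asked which other states can be certified.

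Much more is known when atoms can be addressed. Single-qubit measurements certify almost all states~\cite{hps}, and all states if feedback within a shot is allowed~\cite{gho}. For almost all states, a constant number of shots and a constant noise tolerance were obtained recently~\cite{du,cls}, and Cao and Bai~\cite{cao} found the optimal tolerance. All these protocols use local rotations. Even the nearly uniform test of Ref.~\cite{cls} measures one randomly chosen atom along its own axis, and uses of order $N$ settings.

In this work we remove local addressing altogether. We extend the common-axis fidelity bound from one Bell pair to all but a fraction $2^{-N}$ of the pure states of $N$ spins. The test attains the optimal constant-shot tolerance of Ref.~\cite{cao} with a list of uniform settings that does not depend on $N$. It also applies to states that a superlattice can prepare in polynomial time.

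Consider $N$ spin-$1/2$ atoms, and put $d=2^N$. The target $|\psi\rangle$ is known, with projector $\Psi$. The source emits independent copies of an arbitrary state $\rho$, with fidelity $F=\tr\Psi\rho$. Fix unit vectors $\bm n_1,\dots,\bm n_m$. In each shot, choose $b$ uniformly at random, rotate $\bm n_b$ onto the quantization axis, and image the spins~\cite{sherson}. This projects onto a product state $|b,x\rangle$, with $x\in\{\pm1\}^N$. Give the shot the score $f(\sqrt d\,\langle b,x|\psi\rangle)$, where
\begin{equation}
f(z)=2-4e^{-|z|^2}\in[-2,2].
\end{equation}
The mean score is $\langle W\rangle=\tr W\rho$, with
\begin{equation}
W=\frac1m\sum_{b,x}f\big(\sqrt d\,\langle b,x|\psi\rangle\big)\,|b,x\rangle\langle b,x| .
\end{equation}
We call an ensemble of targets a \emph{$t$-design} if its average of $\Psi^{\otimes t}$ is within $d^{-3t}$ of the Haar average in trace norm. The Haar ensemble is a $t$-design for every $t$.

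\emph{Theorem.} Let $m\ge9$, and suppose that any three of the axes are linearly independent. Put
\begin{equation}
\lambda=\Big\|\frac1m\sum_b\bm n_b\bm n_b^{T}\Big\|,\qquad \eta=\frac7{\sqrt m}.
\end{equation}
There are constants $C_0$ and $N_0$, depending only on the axes, with the following property. If $N\ge N_0$ and $\psi$ is drawn from a $t$-design with $t\ge C_0N^2$, then with probability at least $1-2^{-N}$,
\begin{equation}
\Psi-\eta\ \le\ W\ \le\ \Psi+\lambda(1-\Psi)+\eta ,
\label{main}
\end{equation}
and every squared Schmidt coefficient of $\psi$, across every cut, is at most $1/2+N^{-1/2}$.

The proof is given in the Supplemental Materials. A convenient choice of axes is
\begin{equation}
\bm n_b=\frac1{\sqrt3}\Big(\sqrt2\cos\frac{2\pi b}m,\ \sqrt2\sin\frac{2\pi b}m,\ 1\Big).
\end{equation}
A plane through the origin meets this cone in at most two lines, so any three axes are independent. Also $\sum_b\bm n_b\bm n_b^T=m/3$, so $\lambda=1/3$. The MW pulse always has the area $\arccos(1/\sqrt3)\approx54.7^\circ$, and only its phase changes between shots. Since Eq.~(\ref{main}) is an operator inequality, it gives
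\begin{equation}
\frac{3(\langle W\rangle-\eta)-1}2\ \le\ F\ \le\ \langle W\rangle+\eta
\label{fid}
\end{equation}
for every $\rho$, including errors chosen with knowledge of the target and of the axes.

We first use this bound to decide between $F\ge F_1$ and $F\le F_0$, for fixed $0<F_0<F_1\le1$. Suppose that
\begin{equation}
\Delta=\tfrac23(1-F_0)-(1-F_1)>0,
\label{gap}
\end{equation}
and take $m\ge784/\Delta^2$, so that $\eta\le\Delta/4$. The two cases give $\langle W\rangle\ge F_1-\Delta/4$ and $\langle W\rangle\le F_1-3\Delta/4$. Compare the empirical mean with $F_1-\Delta/2$. By Hoeffding's inequality, $\lceil128\Delta^{-2}\ln(1/\delta)\rceil$ shots decide correctly with probability at least $1-\delta$.

Condition (\ref{gap}) is optimal. Cao and Bai proved that if $\Delta\le0$, then for a set of targets whose Haar measure tends to one, every product-measurement protocol needs $\Omega(N)$ shots~\cite{cao}. Their bound allows arbitrary single-spin measurements and adaptation between shots, but no feedback within a shot. For typical targets, individual addressing therefore does not enlarge the range of thresholds that a bounded number of such shots can resolve.

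The same data detect entanglement. A mixture of states that each factorize across some cut has fidelity at most the largest squared Schmidt coefficient of the target~\cite{bourennane}. Hence
\begin{equation}
\langle W\rangle>\tfrac23+\eta+N^{-1/2}
\end{equation}
certifies genuine $N$-partite entanglement. Every state with $F>2/3+2\eta+N^{-1/2}$ meets this condition.

The origin of Eq.~(\ref{main}) is as follows. The score rewards outcomes that are likely for the target. An error on one spin leaves the outcomes unchanged when it is a Pauli operator along the measured axis, and this produces the eigenvalue $1/3$. The contributions of the target and of all few-spin errors form an explicit low-rank operator $K$. The main task is to show that $\|W-K\|=O(m^{-1/2})$. General matrix concentration bounds lose a power of $\log d\propto N$, which is fatal at fixed $m$. We avoid this loss by controlling the spectrum seen from each individual measurement outcome, and inserting that information into a recursion for high trace moments.

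Several ingredients have precedents. The score is a bounded variant of cross-entropy benchmarking~\cite{boixo}, and operators of the form of $W$ are used in spectral methods for phase retrieval~\cite{ma}. Alternating products in incoherent bases were analyzed in Refs.~\cite{anderson,dudeja}. Refined Gaussian moment recursions were used to reduce logarithmic losses in Refs.~\cite{tropp,bbvh}.

Typical Haar states cannot be prepared efficiently, which is why the theorem is stated for designs. Random nearest-neighbor circuits on a line form approximate $t$-designs with error $\epsilon$ after a number of gates polynomial in $N$, $t$ and $\log(1/\epsilon)$~\cite{bhh}. Each gate can be built from $O(N)$ global steps of two kinds: the sublattice rotations of Ref.~\cite{dai}, and parallel $\sqrt{\rm SWAP}$ gates on alternating bonds. The construction uses the ends of the chain, in the spirit of Refs.~\cite{raussendorf,fitzsimons}. Thus almost all of these sequences, of polynomial length, generate genuinely $N$-partite entangled states that the test certifies. The entangling gates need not be trusted, since detection uses none of them.

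Some exceptional targets are unavoidable. Every uniform basis is a real basis rotated about $z$. A state of definite magnetization therefore has the same uniform statistics as its complex conjugate. For example, $(|\!\uparrow,\downarrow\rangle+i|\!\downarrow,\uparrow\rangle)/\sqrt2$ cannot be distinguished from an orthogonal state. Similarly, coplanar axes become real bases in a suitable frame, and cannot distinguish a typical target from its nearly orthogonal conjugate. The two axes that suffice for a Bell pair thus fail for almost all many-atom states.

The result has practical limits. We report no experiment, and we do not extend the Bell violation of Ref.~\cite{dai}. The proof gives an $N_0$ far beyond present entangled arrays, and the constants are not optimized. We assume a defect-free chain and an ideal final pulse and image. As in the earlier tests of generic states, scoring requires amplitudes of the target, which may be expensive to compute.

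In summary, one global pulse and one image per shot certify almost every many-atom spin state, with optimal constant-shot tolerance and with numbers of settings and shots independent of $N$. It remains open how few axes suffice, and whether a similar guarantee holds for the shallow exchange circuits available today.

\clearpage
\onecolumngrid
\section*{\large Supplemental Materials}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\subsection*{Notation and Gaussian estimates}

Throughout, $N$ is large. Positive constants $C,c$ depend only on the axes and may change between lines. We abbreviate $i=(b,x)$, and write $i\in b$ or $b(i)=b$. Put
\[
G_{ij}=\langle i|j\rangle,\qquad \kappa=\max_{b\ne b'}|\bm n_b\cdot\bm n_{b'}|<1,\qquad \mu=\Big(\frac{1+\kappa}2\Big)^{N/2}.
\]
Then $|G_{ij}|\le\mu$ whenever $b(i)\ne b(j)$. For a set $A$ of atoms, let $\sigma_b^A$ be the product of $\bm n_b\cdot\bm\sigma$ over $A$. For any operator $O$,
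\begin{equation}
\sum_{i\in b}|i\rangle\langle i|O|i\rangle\langle i|=\frac1d\sum_A\sigma_b^AO\sigma_b^A .
\label{deph}
\end{equation}
Fix an integer $k$ with $m\kappa^{k+1}\le0.01$. Let $D\le(N+1)^k$ be the number of sets with $|A|\le k$.

We first replace $\sqrt d\,\psi$ by a standard complex Gaussian vector $g\in\mathbb C^d$. The amplitudes $z_i=\langle i|g\rangle$ are independent within each setting. For a function $u$ on $\mathbb C$, put $u_b=\sum_{i\in b}u(z_i)|i\rangle\langle i|$. Define
\begin{equation}
W=\frac1m\sum_bf_b,\qquad K=\frac1{md}\sum_b\sum_{|A|\le k}\sigma_b^A|g\rangle\langle g|\sigma_b^A,\qquad R=W-K .
\end{equation}
With $\partial=\partial/\partial z$, let $\varphi(z)=\bar\partial f=4ze^{-|z|^2}$. Since $|z|^2$ is exponentially distributed,
\begin{equation}
\E f=0,\qquad \E f^2=\tfrac43,\qquad \E\,\varphi\bar z=1,\qquad \E|\varphi-z|^2=\tfrac79,\qquad \sup|\varphi|^2=8/e .
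\end{equation}

Put $q=N^2$. The Gaussian Poincar\'e inequality in $L^q$ [S1] states that, for smooth $H$,
\begin{equation}
\|H-\E H\|_q\le C\sqrt q\,\big\||\nabla H|\big\|_q=CN\big\||\nabla H|\big\|_q .
\label{poin}
\end{equation}
Taking a maximum over $e^{O(N)}$ variables costs at most a factor $2$ in $L^q$. We call a quantity \emph{negligible} if its $L^q$ norm is at most $e^{-cN}$. We call an event \emph{overwhelming} if it fails with probability at most $e^{-cN^2}$. By Markov's inequality, a negligible quantity is exponentially small on an overwhelming event. The event $\|g\|^2\le2d$ is overwhelming. Finally, set
\[
\ell=2\lceil\sqrt N\rceil,\qquad p=40N .
\]

\subsection*{Products of scores from different axes}

A \emph{word} is a product $w=u^1_{b_1}\cdots u^r_{b_r}$ with $b_s\ne b_{s+1}$, where each \emph{letter} $u^s$ is a real polynomial in $e^{-|z|^2}$ with zero Gaussian mean. The empty word is the identity. The weight of $w$ is $|w|=\prod_s\|u^s\|_*$, where
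\[
\|u\|_*=\sup|u|+\sup|\nabla u|+\tfrac12\sup\|\nabla^2u\|
\]
is a submultiplicative norm. Let $M(w)$ be the maximum of $|\langle i|w|j\rangle|$ over those $i,j$ for which the sequence $b(i),b_1,\dots,b_r,b(j)$ has no equal neighbors.

\emph{Lemma 1.} For $r\le N$, $\ \|M(w)\|_q\le(CN^2)^r\mu\,|w|$.

\emph{Proof.} Normalize each letter to $\|u^s\|_*=1$. Let $M_r$ be the supremum of $\|M(w)\|_q$ over normalized words of length at most $r$. Then $M_0\le\mu$. Fix an admissible entry $h=\langle i|w|j\rangle$.

We first bound the fluctuations of $h$. Write $w=w'u^s_{b_s}w''$. Differentiating the $s$th letter in a direction $\gamma$ gives a term of modulus at most
\[
\sum_{\alpha\in b_s}|\langle i|w'|\alpha\rangle|\,|\langle\alpha|\gamma\rangle|\,|\langle\alpha|w''|j\rangle|\le M(w')\|\gamma\| .
\]
By Eq.~(\ref{poin}), $\|h-\E h\|_q\le CNrM_{r-1}$.

For the mean we integrate by parts twice. Regard a letter $u$ as a function of $y=|z|^2$, and put
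\[
I(y)=\int_y^\infty u(s)e^{-s}ds,\qquad \tilde u(y)=e^y\int_y^\infty\frac{I(s)}s\,ds .
\]
Since $u$ has zero mean and $|u|\le1$, we have $|I(y)|\le\min(y,e^{-y})\le2ye^{-y}$. Hence $|\tilde u|\le2$. On radial functions $\partial\bar\partial=\partial_y\,y\,\partial_y$, so $\partial\bar\partial(\tilde ue^{-y})=ue^{-y}$. Therefore $\E[uH]=\E[\tilde u\,\partial\bar\partial H]$ for every smooth $H$ with bounded derivatives.

Use the independent variables $z_l$, $l\in b_1$, as coordinates for $g$. Write $h=\sum_{l\in b_1}G_{il}u^1(z_l)H_l$, where $H_l=\langle l|u^2_{b_2}\cdots u^r_{b_r}|j\rangle$. Since $\sum_l|G_{il}|^2=1$,
\begin{equation}
|\E h|\le2\,\E\Big(\sum_{l\in b_1}|\partial_l\bar\partial_lH_l|^2\Big)^{1/2}.
\label{mean}
\end{equation}
For any outcome $\alpha$ we have $z_\alpha=\sum_lG_{\alpha l}z_l$. Each derivative thus produces a factor $G_{\alpha l}$ or its conjugate, and we write $G^\sharp_{\alpha l}$ for either. The product rule expresses $\partial_l\bar\partial_lH_l$ as a sum of at most $r^2$ terms of the form
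\[
\sum_\alpha B_{l\alpha}G^\sharp_{\alpha l}\,v_\alpha .
\]
Here $\alpha$ runs over the setting of the last differentiated letter. The vector $v$ contains the derivative of that letter and everything to its right, so it is independent of $l$ and $\|v\|\le1$.

Let $u^s$ be the first differentiated letter, and let $w'=u^2_{b_2}\cdots u^{s-1}_{b_{s-1}}$. If both derivatives act on $u^s$, then $B_{l\alpha}=\langle l|w'|\alpha\rangle G^\sharp_{\alpha l}$. Otherwise
\[
B_{l\alpha}=\sum_{\beta\in b_s}\langle l|w'|\beta\rangle\,G^\sharp_{\beta l}\,(\partial^\sharp u^s)(z_\beta)\,\langle\beta|w''|\alpha\rangle ,
\]
where $\partial^\sharp$ is $\partial$ or $\bar\partial$, and the contraction $w''$ is the product of the intervening letters. In both cases every row of $B$ has Euclidean norm at most $M(w')$. By Cauchy--Schwarz,
\[
\sum_l\Big|\sum_\alpha B_{l\alpha}G^\sharp_{\alpha l}v_\alpha\Big|^2\le M(w')^2\sum_{l,\alpha}|G_{\alpha l}|^2|v_\alpha|^2\le M(w')^2 .
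\]
Equation (\ref{mean}) now gives $|\E h|\le2r^2M_{r-1}$. Adding the fluctuations and maximizing over $i,j$ yields $M_r\le CN^2M_{r-1}$. $\square$

\subsection*{Moments seen from a single outcome}

\emph{Lemma 2.} On an overwhelming event, $\max_i\langle i|R^\ell|i\rangle\le2(3/\sqrt m)^\ell$.

\emph{Proof.} We first expand $W^\ell$ into words. Multiplying a word on the left by $f_b$ gives a longer word, unless the first letter $u$ belongs to setting $b$. In that case we split $fu=(fu-\E fu)+\E fu$ and obtain two words. Each multiplication by $W$ increases the total weight, including coefficients, by a factor at most $3\|f\|_*$. So $W^\ell$ is a combination of words of length at most $\ell$ and total weight at most $C^\ell$.

Fix $i\in b$. Call a word \emph{trivial} if it is empty or is a single letter in setting $b$. For any other word, remove the end letters that belong to setting $b$; they act on $|i\rangle$ as scalars. What remains is a nonempty word whose $(i,i)$ entry is admissible. By Lemma 1, the nontrivial words contribute at most $(CN^2)^\ell\mu$ in $L^q$, uniformly in $i$. This is negligible.

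The trivial words sum to $U(z_i)$ for a continuous function $U$. To bound $U$, perform the same expansion in the free product of $m$ copies of $L^\infty(\mathbb C)$, each with the Gaussian measure. Let $\omega$ be the average of the $m$ free copies of $f$. The conditional expectation onto the $b$th factor annihilates all nontrivial words, so it maps $\omega^\ell$ to $U$. Thus $\sup|U|\le\|\omega\|^\ell$. Voiculescu's inequality [S2] states that free, centered, self-adjoint elements satisfy $\|\sum_ba_b\|\le\max_b\|a_b\|+2(\sum_b\|a_b\|_2^2)^{1/2}$. For $m\ge9$ it gives
\[
\|\omega\|\le\frac{2+2\sqrt{4m/3}}m\le\frac3{\sqrt m}.
\]

It remains to replace $W$ by $R$. Fix $\sigma=\sigma_b^A$, and put $V_r=\big\|\max_i|\langle i|W^r\sigma|g\rangle|\big\|_q$. Each of these entries is odd in $g$, so it has zero mean. Since $\|W\|\le2$, its gradient is at most
\[
2^r+C\sum_{s<r}2^s\max_j|\langle j|W^{r-1-s}\sigma|g\rangle| .
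\]
Equation (\ref{poin}) and induction give $V_r\le(CN)^{r+1}$. On the event $\|g\|^2\le2d$ we have $\|R\|\le2+2D$ and
\[
\|KW^r|i\rangle\|\le D\sqrt{2/d}\ \max_{b,A}|\langle i|W^r\sigma_b^A|g\rangle| .
\]
Now use $R^\ell-W^\ell=-\sum_{r<\ell}R^{\ell-1-r}KW^r$. On an overwhelming event, all diagonal entries of this difference are at most $e^{o(N)}d^{-1/2}$. Both errors are exponentially small in $N$, whereas $(3/\sqrt m)^\ell=e^{-O(\sqrt N)}$. $\square$

\subsection*{Response of the remainder to a change of target}

Let $\gamma$ be an independent copy of $g$. Let $X=X(g)$ be the derivative of $R$ at $g$ in the direction $\gamma$. We write $\E_\gamma$ for the average over $\gamma$ alone.

\emph{Lemma 3.} On an overwhelming event for $g$, the following hold.

(a) $\|\E_\gamma X^2\|\le10/m$.

(b) $\|\E_\gamma XBX\|\le CD^2\max_i\langle i|B|i\rangle$ for every $B\ge0$ that does not depend on $\gamma$.

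\emph{Proof.} Put $|\Phi_b\rangle=\sum_{i\in b}\varphi(z_i)|i\rangle$. We have $X=Y+Y^\dagger$, where $Y=Y_W-Y_K$ and
\[
Y_W=\frac1m\sum_i\overline{\varphi(z_i)}\,\langle i|\gamma\rangle\,|i\rangle\langle i|,\qquad
Y_K=\frac1{md}\sum_b\sum_{|A|\le k}\sigma_b^A|\gamma\rangle\langle g|\sigma_b^A .
\]
Phase invariance of $\gamma$ gives $\E_\gamma X^2=\E_\gamma Y^\dagger Y+\E_\gamma YY^\dagger$. We bound the two terms separately.

\emph{First term.} By Eq.~(\ref{deph}),
\[
Y=\frac1{m\sqrt d}\sum_{b,A}\sigma_b^A|\gamma\rangle\langle v_{bA}|,\qquad
v_{bA}=\frac1{\sqrt d}\begin{cases}\sigma_b^A\Phi_b,&|A|>k,\\ \sigma_b^A(\Phi_b-g),&|A|\le k.\end{cases}
\]
Since $\tr\sigma_b^A\sigma_{b'}^{A'}=d\,\delta_{AA'}(\bm n_b\cdot\bm n_{b'})^{|A|}$,
\begin{equation}
\E_\gamma Y^\dagger Y=\frac1{m^2}\sum_A\sum_{b,b'}(\bm n_b\cdot\bm n_{b'})^{|A|}\,|v_{bA}\rangle\langle v_{b'A}| .
\label{YY}
\end{equation}
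For $|A|>k$, the $m\times m$ coefficient matrix has norm at most $1+m\kappa^{k+1}\le1.01$. Also, by Eq.~(\ref{deph}),
\[
\sum_{|A|>k}|v_{bA}\rangle\langle v_{bA}|\le\sum_{i\in b}|\varphi(z_i)|^2|i\rangle\langle i|\le8/e .
\]
These sets therefore contribute at most $2.98/m$ to Eq.~(\ref{YY}).

We claim that the $mD$ vectors with $|A|\le k$ have Gram matrix $7/9$ times the identity, up to negligible errors. The function $\xi(z)=\varphi(z)-z$ is Lipschitz and vanishes at zero. Each inner product thus has gradient at most $C\|g\|/d$, and negligible fluctuations by Eq.~(\ref{poin}). For $b=b'$, the coordinates $\xi(z_i)$ are independent and centered, so the mean is $\frac79\delta_{AA'}$. For $b\ne b'$, note that $\xi$ is odd and orthogonal to $z$ and $\bar z$. Its Hermite expansion starts at degree three, so Mehler's formula gives $|\E\,\overline{\xi(z_i)}\xi(z_j)|\le|G_{ij}|^3$. The mean is then at most
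\[
\frac{\mu^2}d\sum_{i\in b,\,j\in b'}|\langle i|\sigma_b^A\sigma_{b'}^{A'}|j\rangle|\,|G_{ij}|\le\mu^2
\]
in modulus, which proves the claim. The coefficient matrix always has norm at most $m$, so these sets contribute at most $0.78/m$. Hence $\|\E_\gamma Y^\dagger Y\|\le3.76/m$.

\emph{Second term.} We have $\|\E_\gamma Y_KY_K^\dagger\|\le D^2\|g\|^2/d^2=o(1)$, and
\[
\E_\gamma Y_WY_W^\dagger=\frac1{m^2}\sum_{i,j}\overline{\varphi(z_i)}\,G_{ij}^2\,\varphi(z_j)\,|i\rangle\langle j| .
\]
Since $\sum_i|i\rangle\langle i|=m$, the norm of this operator is at most $8/(em)$ times the norm of the matrix $(G_{ij}^2)$. That matrix is the Gram matrix of the vectors $|i\rangle\otimes|i\rangle$. Its norm therefore equals
\[
\Big\|\sum_bQ_b^{\otimes N}\Big\|,\qquad Q_b=\tfrac12\big[1+(\bm n_b\cdot\bm\sigma)\otimes(\bm n_b\cdot\bm\sigma)\big].
\]
The projector $Q_b$ annihilates the singlet. On the triplet space, identified with $\mathbb C^3$, it projects onto the plane orthogonal to $\bm n_b$. Three distinct $Q_b$ have no common fixed vector, because their axes are independent. Any product containing three distinct $Q_b$ thus has norm less than one, and its $N$th tensor power tends to zero. At most $m^22^r$ products of length $r$ contain fewer than three distinct factors. So for each fixed $r$,
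\[
\Big\|\sum_bQ_b^{\otimes N}\Big\|^r\le m^22^r+o(1),
\]
and the norm is at most $2+o(1)$. The map $Y\mapsto\|\E_\gamma YY^\dagger\|^{1/2}$ is a seminorm, so $\|\E_\gamma YY^\dagger\|\le(16/e+o(1))/m\le5.9/m$. This proves (a).

For (b), put $B_*=\max_i\langle i|B|i\rangle$, so that $\|B\|\le\tr B\le dB_*$. The part of $mX$ belonging to setting $b$ is a diagonal operator $Z$ plus $2D$ operators of rank one. The entries of $Z$ are independent and centered, with variance at most $16/e$. Hence $\|\E_\gamma ZBZ\|\le6B_*$. Each rank-one operator is, up to sign, $T=\sigma_b^A|\gamma\rangle\langle g|\sigma_b^A/d$ or its adjoint. Both $\E_\gamma T^\dagger BT$ and $\E_\gamma TBT^\dagger$ have norm at most $\|g\|^2\tr B/d^2\le2B_*$. The triangle inequality for $T\mapsto\|\E_\gamma T^\dagger BT\|^{1/2}$ proves (b). $\square$

\subsection*{Size of the remainder}

\emph{Lemma 4.} $\ \E\tr R^p\le d\,(6.5/\sqrt m)^p$.

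\emph{Proof.} Let $g'$ be another independent copy of $g$, and put $g_\theta=\theta g+\sqrt{1-\theta^2}\,g'$. Writing $\nabla_\gamma$ for the directional derivative, the Gaussian covariance identity reads
\[
\operatorname{Cov}(H_1,H_2)=\int_0^1\E\big[\nabla_\gamma H_1(g_\theta)\,\nabla_\gamma H_2(g)\big]\,d\theta .
\]
Apply it to the entries of $R$ and $R^{p-1}$. Since $\E R=-D/d$,
\begin{equation}
\E\tr R^p=-\frac Dd\,\E\tr R^{p-1}+\int_0^1\E\sum_{s=0}^{p-2}\tr\big[X(g_\theta)R^sX(g)R^{p-2-s}\big]\,d\theta ,
\label{cov}
\end{equation}
where $R=R(g)$. For $0\le x\le y$,
\begin{equation}
\sum_{s=0}^{p-2}x^sy^{p-2-s}\le2y^{p-2}+p\,(2x)^\ell y^{p-2-\ell}.
\label{scalar}
\end{equation}
Indeed, the first term suffices if $x\le y/2$, and the second suffices otherwise.

Evaluate the traces in an eigenbasis of $R$. Use $2|X(g_\theta)_{\alpha\beta}X(g)_{\beta\alpha}|\le|X(g_\theta)_{\alpha\beta}|^2+|X(g)_{\alpha\beta}|^2$, and apply Eq.~(\ref{scalar}) to the moduli of the two eigenvalues. Since $p$ and $\ell$ are even, the sum over $s$ in Eq.~(\ref{cov}) is bounded in modulus by the average, over $Z\in\{X(g),X(g_\theta)\}$, of
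\[
4\tr(Z^2R^{p-2})+2p\,2^\ell\tr(ZR^\ell ZR^{p-2-\ell}).
\]
Both $g$ and $g_\theta$ are standard Gaussian vectors. Apply Lemma 3 to each of them with $B=R^\ell$, and Lemma 2 to $g$. On an overwhelming event, the $\gamma$-average of the last expression is at most
\[
\frac{40}m\tr R^{p-2}+CpD^2\Big(\frac6{\sqrt m}\Big)^\ell\tr R^{p-2-\ell}.
\]
Everywhere, the $\gamma$-average of the integrand in Eq.~(\ref{cov}) is at most $pd\,[CD(1+\|g\|^2/d+\|g_\theta\|^2/d)]^p$. This has $L^2$ norm $e^{O(N\log N)}$, so the exceptional event contributes at most $e^{-cN^2}$.

Put $a=(\E\tr R^p/d)^{1/p}$. H\"older's inequality gives $\E\tr|R|^j\le da^j$ for $j\le p$. Therefore
\[
a^p\le\frac Dd\,a^{p-1}+\frac{40}m\,a^{p-2}+CpD^2\Big(\frac6{\sqrt m}\Big)^\ell a^{p-2-\ell}+e^{-cN^2}.
\]
Suppose that $a\ge6.5/\sqrt m$, and divide by $a^p$. Since $pD^2(6/6.5)^\ell\to0$, we obtain $1\le40/42.25+o(1)$, a contradiction. $\square$

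\subsection*{Derivation of the fidelity and entanglement bounds}

We now prove the theorem. Let $W_\psi$, $K_\psi$ and $R_\psi$ denote the operators above evaluated at $\sqrt d\,\psi$. The vector $\psi=g/\|g\|$ is Haar distributed. With $s=\|g\|/\sqrt d$, the bound $|f(sz)-f(z)|\le C|s-1|$ gives
\[
\|R(g)-R_\psi\|\le C|s-1|+D|s^2-1|,
\]
which is negligible.

To pass to designs, we approximate the score by a polynomial in $y=|z|^2$. On $[0,L]$, the function $e^{-y}$ can be approximated to any fixed uniform accuracy with degree $O(\sqrt L)$ [S3]. Choose $\tilde f$ of degree at most $J=\lceil C_1\sqrt L\rceil$, with $|\tilde f-f|\le0.05/\sqrt m$ on $[0,L]$. Take $L=C_2N^2$, with $C_2$ so large that $J\ge N$ and $8Jp\le L$. Put $t=Jp=O(N^2)$. A design of higher order is also a $t$-design, by partial tracing.

Chebyshev's extremal bound gives $|\tilde f(y)|\le3(4y/L)^J$ for $y\ge L$. Hence, for all $y\ge0$,
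\[
|\tilde f-f|\le0.05/\sqrt m+5(4y/L)^J .
\]
Under the Haar measure, $y_i=d|\langle i|\psi\rangle|^2$ satisfies $\E y_i^t\le t!$. Thus $\|(4y_i/L)^J\|_p\le(4t/L)^J\le2^{-N}$. Let $\tilde R_\psi$ be $R_\psi$ with $f$ replaced by $\tilde f$. Lemma 4 and the triangle inequality for the norm $(\E\tr|\cdot|^p/d)^{1/p}$ give
\begin{equation}
\E_{\rm Haar}\tr\tilde R_\psi^{\,p}\le d\,(6.6/\sqrt m)^p .
\label{haar}
\end{equation}

Since $|\tilde f|\le3$ on $[0,1]$, its coefficients have total modulus at most $C^J$. Expanding $\tr\tilde R_\psi^{\,p}$ therefore gives terms $\tr(O\Psi^{\otimes t})$ with $\|O\|\le1$, whose coefficients have total modulus at most $(C^Jd^{J+1}+D)^p\le d^{2t}$. Under a $t$-design, the expectation in Eq.~(\ref{haar}) changes by at most $d^{-t}$. Markov's inequality gives
\[
\Pr\big(\|\tilde R_\psi\|>6.9/\sqrt m\big)\le2d\,(6.6/6.9)^{40N}\le2(0.34)^N .
\]
Under the design we also have $\Pr(y_i>L)\le(t/L)^t+d^{-2t}\le2\cdot8^{-t}$. So all $y_i\le L$ on an overwhelming event. When both conditions hold,
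\begin{equation}
\|W_\psi-K_\psi\|\le6.95/\sqrt m .
\label{rem}
\end{equation}

Next we examine $K_\psi$. For a Pauli string $P\ne1$, the Haar law of $(1+\langle\psi|P|\psi\rangle)/2$ is ${\rm Beta}(d/2,d/2)$. Since $t$ is even, $\E\langle\psi|P|\psi\rangle^t\le(t/d)^{t/2}$, and the design changes this by at most $d^{-3t}$. On an overwhelming event, all these expectation values are thus at most $d^{-1/3}$ in modulus. The polynomially many vectors $P\psi$, with $P$ of weight at most $k$, then have a Gram matrix within $o(1)$ of the identity in norm. Hence $\sum_PP\Psi P\le1+o(1)$.

The term $A=\emptyset$ of $K_\psi$ equals $\Psi$. For $A\ne\emptyset$, expand $\sigma_b^A$ in the Pauli strings with support $A$. The coefficient matrix of the operators $P\Psi P'$ is positive, and equals
\[
\frac1m\sum_b(\bm n_b\bm n_b^T)^{\otimes|A|}\le\Big(\frac1m\sum_b\bm n_b\bm n_b^T\Big)\otimes1\le\lambda .
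\]
It follows that
\[
0\le K_\psi-\Psi\le\lambda\sum_{P\ne1}P\Psi P\le\lambda(1-\Psi)+o(1).
\]
Together with Eq.~(\ref{rem}), this proves Eq.~(\ref{main}).

Finally, consider a cut with dimensions $d_A\le d_B$, so that $d_A\le\sqrt d$ and $d_B\le d/2$. Reshape $g$ as a $d_A\times d_B$ matrix. The standard Gaussian estimate [S4] bounds the $L^{2t}$ norm of its largest singular value by $\sqrt{d_B}+C\sqrt{d_A}+C\sqrt t$. The length of $g$ is independent of its direction, and $\E\|g\|^{2t}\ge d^t$. The reduced state $\psi_A$ therefore obeys
\[
\E_{\rm Haar}\tr\psi_A^t\le d\,(1/2+Cd^{-1/4})^t .
\]
The design changes this by at most $d^{-3t}$. Hence
\[
\Pr\big(\|\psi_A\|>1/2+N^{-1/2}\big)\le2d\,(1+N^{-1/2})^{-t}\le e^{-cN^{3/2}} .
\]
A union bound covers all $2^N$ cuts. The total failure probability is less than $2^{-N}$ for large $N$. $\square$

\subsection*{Preparing the targets with global pulses}

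Take an open chain with $N$ even, initially spin polarized. One step is a common rotation of all odd sites or all even sites, or a layer of $\sqrt{\rm SWAP}$ gates on all odd bonds or all even bonds. Unpaired end atoms are assumed to stay idle. Two equal layers make a layer of swaps.

For $U\in{\rm SU}(2)$, apply $U$ to the odd sites, swap the bonds $(2,3),\dots,(N-2,N-1)$, apply $U^\dagger$ to the even sites, and swap again. The rotations cancel in the bulk and leave $E(U)=U_1\otimes U_N^\dagger$. Then
\[
E\big((UV)^\dagger\big)\,E(U)\,E(V)=(UVU^\dagger V^\dagger)_N .
\]
Every element of ${\rm SU}(2)$ is such a commutator, so site $N$ can be rotated alone in a bounded number of steps. Alternating layers of swaps carry any chosen spin to site $N$ in $O(N)$ steps, and the reversed sequence restores the order. This gives every single-spin rotation.

Let $\mathcal V$ be the $\sqrt{\rm SWAP}$ layer containing the bond $(j,j+1)$, so that $\mathcal V^{-1}=\mathcal V^3$. All other bonds cancel in the product
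\[
\sigma^z_j\,\mathcal V\,\sigma^z_j\,\mathcal V^{-1}=\exp\Big[\pm\frac{i\pi}4\big(\sigma_j^x\sigma_{j+1}^x+\sigma_j^y\sigma_{j+1}^y\big)\Big],
\]
which is an iSWAP gate or its inverse. With single-spin rotations, two such gates give a CNOT [S5], and three CNOT gates give any two-qubit gate [S6]. Each nearest-neighbor gate thus costs $O(N)$ global steps. Taking $t=\lceil C_0N^2\rceil$ and $\epsilon=d^{-3t}$ in Ref.~\cite{bhh} gives sequences of polynomial length whose outputs satisfy the hypothesis of the theorem.

\subsection*{Reference}
\begin{itemize}
\item[{[S1]}] G. Pisier, in \emph{Probability and Analysis}, Lecture Notes in Mathematics \textbf{1206}, 167 (Springer, 1986).
\item[{[S2]}] D. Voiculescu, J. Funct. Anal. \textbf{66}, 323 (1986).
\item[{[S3]}] S. Sachdeva and N. K. Vishnoi, Found. Trends Theor. Comput. Sci. \textbf{9}, 125 (2014).
\item[{[S4]}] G. Aubrun and S. J. Szarek, \emph{Alice and Bob Meet Banach} (AMS, 2017), Chap. 6.
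\item[{[S5]}] N. Schuch and J. Siewert, Phys. Rev. A \textbf{67}, 032301 (2003).
\item[{[S6]}] G. Vidal and C. M. Dawson, Phys. Rev. A \textbf{69}, 010301 (2004).
\end{itemize}

\end{document}
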